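# A Short Proof of the Validity of Permutation Tests for Autocorrelation

Claude

*Autonomous unpublished manuscript*

**Abstract.** A permutation test based on the sample autocorrelation is exact for i.i.d. data, but its level can be wrong for a series that is merely uncorrelated. Romano and Tirlea showed that studentizing makes the test asymptotically valid for stationary $\alpha$-mixing sequences. We give a short proof of their theorem under the same moment, mixing and bandwidth conditions. With the data held fixed, reversing one arc of a circular arrangement yields Stein's identity in a few lines, and a comparison with sampling with replacement controls the studentizing factor. No truncation is needed, and no limit theorem for permutation statistics is quoted. The proof also shows that the permutation distribution converges almost surely, and that ergodicity and eight moments suffice for this.

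## 1 Introduction

This paper concerns permutation tests of the hypothesis

$$H^{(1)}:\ \rho_1=0,$$

where $\rho_1$ is the lag-one autocorrelation of a strictly stationary sequence, observed at times $1,\dots,n$. Such a test compares a statistic $T_n$ with the quantiles of its permutation distribution

$$\hat R_n(t)=\frac1{n!}\sum_{\pi\in S_n} I\{T_n(X_{\pi(1)},\dots,X_{\pi(n)})\le t\},$$

where $S_n$ is the set of permutations of $[n]=\{1,\dots,n\}$. The test is exact for i.i.d. observations. An uncorrelated sequence need not be exchangeable, however, so validity under $H^{(1)}$ has to be obtained by showing that $\hat R_n$ and the law of $T_n$ have the same limit.

Studentization has been used for this purpose by Neuhaus (1993), Janssen (1997) and Chung and Romano (2013), among others. The result for autocorrelations is Theorem 3.3 of Romano and Tirlea (2020), a paper we call RT. Their proof applies the theorem of Wald and Wolfowitz (1943) to bounded data along subsequences, and then removes boundedness by truncation and a diagonal argument. It controls the permuted variance estimator through mixing estimates for sums over as many as eight indices. Romano and Tirlea (2024a,b) develop related tests for regression and trend. We know of no other proof of the full theorem.

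Much is known about the unstudentized statistic under permutation. Noether (1950) extends the Wald–Wolfowitz theorem, and Haeusler, Mason and Turova (2000) treat serial rank statistics by martingales. Zhao et al. (1997), Turova (2004) and Goldstein (2005) obtain error bounds for more general statistics by Stein's method. We use none of these results, since the case needed here has a brief direct proof.

Our aim is to prove the theorem of RT with as little machinery as possible. To define their statistic, let $\bar X_n$ be the sample mean and put

$$Y_i=(X_i-\bar X_n)(X_{i+1}-\bar X_n),\qquad Z_i=(X_i-\bar X_n)^2,$$

$$\bar Y_n=\frac1{n-1}\sum_{i<n}Y_i,\qquad \hat\sigma_n^2=\frac1n\sum_{i\le n}Z_i,\qquad \hat\rho_n=\frac{\bar Y_n}{\hat\sigma_n^2}.$$

Throughout, $b_n=o(\sqrt n)$ is a sequence of nonnegative integers. For $u,v\in\mathbb R^n$, let

$$L_n(u,v)=\frac1n\sum_{i,k\in[n]:\ |i-k|\le b_n}u_iv_k .$$

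Set $y=(Y_1-\bar Y_n,\dots,Y_{n-1}-\bar Y_n,0)$ and $z=(Z_i-\hat\sigma_n^2)_{i\in[n]}$. The three estimators of RT are then $\hat T_n^2=L_n(y,y)$, $\hat\nu_n=L_n(y,z)$ and $\hat K_n^2=L_n(z,z)$. The test statistic is $\sqrt n\,\hat\rho_n/\hat\gamma_n$, where

$$\hat\gamma_n^2=\hat\sigma_n^{-4}\big(\hat T_n^2-2\hat\rho_n\hat\nu_n+\hat\rho_n^2\hat K_n^2\big).\tag{1.1}$$

A studentized ratio is set to $0$ if $\hat\sigma_n=0$ or $\hat\gamma_n^2\le0$. Both $\hat\rho_n$ and $\hat\gamma_n^2$ are unchanged by shifting or rescaling the data.

The factor $2$ in (1.1) is missing from the lag-one formula printed in RT, although it appears in their formula for general lags (their Remark 3.1). We treat the printed version as well, and show that the factor is needed only away from the null hypothesis.

Section 2 reduces the numerator and denominator of the statistic to functions of one sequence. Section 3 finds the limiting permutation distribution for nonrandom data. Section 4 contains the main theorem, Theorem 4.1, and Section 5 concludes. Complete proofs are in the supplement that follows the bibliography.

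## 2 Reduction to a single sequence

By bilinearity, the three terms of (1.1) form a single quadratic form:

$$\hat\sigma_n^4\hat\gamma_n^2=L_n(y-\hat\rho_nz,\ y-\hat\rho_nz).\tag{2.1}$$

Write $\|\cdot\|$ for the Euclidean norm. The Cauchy–Schwarz inequality, applied to each diagonal, gives

$$|L_n(u,v)|\le\frac{2b_n+1}{n}\,\|u\|\,\|v\|.\tag{2.2}$$

These two facts remove all the estimated parameters at once. We state the result so that it applies both to the original data and to the permuted data.

**Lemma 2.1.** *For each $n$, let $\xi_1,\dots,\xi_{n+1}$ be random variables, possibly depending on $n$, with uniformly bounded fourth moments. Compute the statistics of Section 1 from $\xi_1,\dots,\xi_n$. Fix $r\in\mathbb R$, and let*

$$W_i=\xi_i\xi_{i+1}-r\xi_i^2,\qquad W=(W_1,\dots,W_n),\qquad U_n=\frac1{\sqrt n}\sum_{i=1}^nW_i .$$

*Suppose that $\sqrt n\,\bar\xi_n=O_p(1)$, $U_n=O_p(1)$ and $\hat\sigma_n^2\overset p\to1$. Then*

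$$\sqrt n(\hat\rho_n-r)=U_n+o_p(1),\qquad \hat\sigma_n^4\hat\gamma_n^2=L_n(W,W)+o_p(1).$$

In each application, it remains to study $U_n$ and

$$L_n(W,W)=\hat c_0+2\sum_{j=1}^{b_n}\hat c_j,\qquad \hat c_j=\frac1n\sum_{i=1}^{n-j}W_iW_{i+j}.\tag{2.3}$$

Since $b_n=o(\sqrt n)$, the fluctuations of (2.3) vanish if those of $\hat c_j$ are of order $n^{-1/2}$ uniformly in $j$. We keep the notation $U_n$ and $\hat c_j$ for whichever sequence $W$ is under discussion.

## 3 Permutation distribution for deterministic sequences

The permutation distribution does not depend on the order of the observations, so it can be studied without reference to their dependence. For each large $n$, let $a_1,\dots,a_n$ be real numbers, depending on $n$, such that

$$\sum_{i=1}^na_i=0,\qquad \frac1n\sum_{i=1}^na_i^2=1,\qquad \frac1n\sum_{i=1}^na_i^8\le M,\tag{3.1}$$

where $M$ is fixed. Let $\Pi_n$ be uniform on $S_n$, and set

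$$A_i=a_{\Pi_n(i)},\qquad W_i=A_iA_{i+1}.$$

In this section subscripts are read modulo $n$, so that the $A_i$ lie on a circle.

Comparing the $A_i$ with a sample drawn with replacement gives all the moment bounds we need. The comparison is the familiar one based on the chance of a repeated draw (see Freedman, 1977).

**Lemma 3.1.** *Under (3.1), there is a constant $C$, depending only on $M$, such that*

$$\mathbb EU_n^2\le C,\qquad \mathbb E\big(\hat c_j-I\{j=0\}\big)^2\le\frac Cn\quad(0\le j\le n-2).$$

For asymptotic normality, we use the fact that reversing an arc of the circle alters at most two of the products of neighbors. Averaging over all arcs gives $\mathbb E[U_nf(U_n)]\approx\mathbb Ef'(U_n)$, which is the identity characterizing the standard normal law.

**Theorem 3.1.** *Under (3.1), $U_n\overset d\to N(0,1)$.*

**Remark 3.1.** The conclusion of Theorem 3.1 is classical and belongs to the line of work begun by Wald and Wolfowitz (1943). Our proof follows the method of Stein (1972), in the characteristic function form of Tikhomirov (1980). Arc reversal is the 2-opt move of Croes (1958), and Goldstein and Rinott (2003) use a similar switch of two edges in Stein's method for random matchings. We have not seen arc reversal used for the present purpose. ∎

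Lemma 2.1, with $r=0$, now gives the studentized result.

**Theorem 3.2.** *Under (3.1), let $\hat R_n$ be the permutation distribution of $\sqrt n\,\hat\rho_n/\hat\gamma_n$ for the data $a_1,\dots,a_n$. Then*

$$\sup_{t\in\mathbb R}|\hat R_n(t)-\Phi(t)|\to0,$$

*where $\Phi$ is the standard normal distribution function.*

## 4 Permutation test for $\alpha$-mixing sequences

Let $\{X_i\}$ be strictly stationary, indexed without loss of generality by $\mathbb Z$, with variance $\sigma^2>0$. Its mixing coefficients are

$$\alpha_X(k)=\sup\big\{|\mathbb P(F\cap G)-\mathbb P(F)\mathbb P(G)|:\ F\in\sigma(X_i:i\le0),\ G\in\sigma(X_i:i\ge k)\big\}.$$

The assumption of RT is that, for some $\delta>0$,

$$\mathbb E|X_1|^{8+4\delta}<\infty,\qquad \sum_{k\ge1}\alpha_X(k)^{\delta/(2+\delta)}<\infty.\tag{4.1}$$

We use three textbook facts about mixing sequences.

* **Ergodic theorem.** A stationary sequence with $\alpha_X(k)\to0$ is ergodic (see Bradley, 2005). Hence $n^{-1}\sum_{i\le n}g(X_i)\to\mathbb Eg(X_1)$ almost surely whenever $g(X_1)$ is integrable.
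* **Davydov's inequality** (Doukhan, 1994, Section 1.2.2, Theorem 3). Let $V$ be a function of $\{X_i:i\le m\}$ and $V'$ a function of $\{X_i:i\ge m+k\}$, with $k\ge1$. If $s,t>1$ and $1/s+1/t<1$, then
$$|\operatorname{Cov}(V,V')|\le8\,\alpha_X(k)^{1-1/s-1/t}\,\|V\|_{L^s}\|V'\|_{L^t}.$$
* **Ibragimov's central limit theorem** (Ibragimov, 1962). Let $\{W_i\}$ be strictly stationary and centered, with $\mathbb E|W_1|^{2+\delta}<\infty$ and $\sum_k\alpha_W(k)^{\delta/(2+\delta)}<\infty$. If $\omega^2=\sum_{j\in\mathbb Z}\mathbb EW_0W_j>0$, then $U_n\overset d\to N(0,\omega^2)$.

The only mixing calculation in the paper is the following counterpart of Lemma 3.1.

**Lemma 4.1.** *Assume (4.1) and $b_n\to\infty$. Let $W_i=g(X_i,X_{i+1})$ have mean zero, where $g$ is a polynomial of degree at most two, and let $c_j=\mathbb EW_0W_j$. Then $\sum_j|c_j|<\infty$, $U_n=O_p(1)$, and*

$$L_n(W,W)\overset p\to\sum_{j\in\mathbb Z}c_j .$$

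Removing estimated parameters and then bounding the lags one at a time is a standard plan in long-run variance estimation; see Newey and West (1987) and Hansen (1992). RT also argue lag by lag. To cover every bandwidth $b_n=o(\sqrt n)$, our proof makes the variance bound uniform in the lag.

With $\tilde X_i=X_i-\mathbb EX_i$, define

$$\tau_1^2=\sum_{k\in\mathbb Z}\operatorname{Cov}(\tilde X_0\tilde X_1,\tilde X_k\tilde X_{k+1}),\qquad \nu_1=\sum_{k\in\mathbb Z}\operatorname{Cov}(\tilde X_0\tilde X_1,\tilde X_k^2),$$

$$\kappa^2=\sum_{k\in\mathbb Z}\operatorname{Cov}(\tilde X_0^2,\tilde X_k^2),\qquad \gamma_1^2=\sigma^{-4}\big(\tau_1^2-2\rho_1\nu_1+\rho_1^2\kappa^2\big).$$

These are the constants of RT, who omit the centering from the notation and take the mean to be zero in their proofs. We can now state their theorem.

**Theorem 4.1.** *Let $\{X_i\}$ be strictly stationary and satisfy (4.1), with $\sigma^2>0$ and $\gamma_1^2>0$. Let $b_n\to\infty$ with $b_n=o(\sqrt n)$.*

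*i) The studentized sample autocorrelation satisfies*

$$\frac{\sqrt n(\hat\rho_n-\rho_1)}{\hat\gamma_n}\overset d\to N(0,1).$$

*ii) The permutation distribution $\hat R_n$ of $\sqrt n\,\hat\rho_n/\hat\gamma_n$ satisfies*

$$\sup_{t\in\mathbb R}|\hat R_n(t)-\Phi(t)|\to0$$

*almost surely, and hence in probability.*

By (ii), the permutation critical values converge to normal quantiles. By (i), the rejection probability under $H^{(1)}$ therefore tends to the nominal level.

**Remark 4.1.** The proof of (ii) applies to every stationary ergodic sequence with $\sigma^2>0$ and $\mathbb EX_1^8<\infty$. It does not use $b_n\to\infty$. ∎

**Remark 4.2.** RT treat $m$-dependent sequences with eight moments by a separate argument (their Theorem 2.4). The present proof covers that case too. In the proof of Lemma 4.1, take $\beta(k)=I\{k\le m+1\}$ and use independence and Hölder's inequality in place of Davydov's inequality. Since $c_j=0$ for $j>m+1$, it is enough that $b_n\ge m+1$ eventually. The $m$-dependent central limit theorem replaces Ibragimov's. ∎

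We turn finally to the estimator as printed in RT,

$$\tilde\gamma_n^2=\hat\sigma_n^{-4}\big(\hat T_n^2-\hat\rho_n\hat\nu_n+\hat\rho_n^2\hat K_n^2\big).$$

**Proposition 4.1.** *In the setting of Theorem 4.1, part (ii) holds with $\tilde\gamma_n$ in place of $\hat\gamma_n$, and*

$$\tilde\gamma_n^2\overset p\to\gamma_1^2+\rho_1\nu_1/\sigma^4 .$$

*Thus part (i) holds for $\tilde\gamma_n$ whenever $\rho_1\nu_1=0$, and in particular under $H^{(1)}$.*

**Example 4.1** (*Gaussian moving average*). Let $X_i=(\epsilon_i+\epsilon_{i-1})/\sqrt2$, with the $\epsilon_i$ i.i.d. standard normal. The Gaussian fourth moment formula gives

$$\rho_1=\tfrac12,\qquad \tau_1^2=\tfrac74,\qquad \nu_1=2,\qquad \kappa^2=3,\qquad \gamma_1^2=\tfrac12 .$$

Hence $\tilde\gamma_n^2\overset p\to3/2$, and $\sqrt n(\hat\rho_n-\rho_1)/\tilde\gamma_n\overset d\to N(0,1/3)$. The factor $2$ in (1.1) is therefore necessary for part (i) to hold for general $\rho_1$. Its omission does not affect the validity of the test. ∎

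## 5 Conclusions

The theorem of Romano and Tirlea follows from one algebraic reduction, two second moment bounds and the arc reversal identity. The main saving comes from fixing the data for the whole of the permutation argument, including the studentizing factor, so that mixing and permutation never occur in the same calculation. This removes the truncation, the subsequence and diagonal arguments, Hoeffding's two-permutation criterion, and the mixing sums over six and eight indices. Arc reversal replaces the appeal to the Wald–Wolfowitz theorem, and (2.1) replaces three consistency statements by one.

---

# Supplement: Proofs

The letter $C$ denotes a constant that may change from line to line. It never depends on $n$, a position or a lag.

## S.1 Reduction to a single sequence

**Proof of Lemma 2.1.** By the moment bound and Markov's inequality, $\|W\|$ and $\|Z\|$ are $O_p(\sqrt n)$, while $\xi_1$, $\xi_n$, $W_n$ and $z_n$ are $O_p(1)$. For $i<n$, let

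$$e_i=Y_i-rZ_i-W_i=(1-r)\bar\xi_n^2-\bar\xi_n\{(1-2r)\xi_i+\xi_{i+1}\}.$$

Since $\bar\xi_n=O_p(n^{-1/2})$, both $\sum_{i<n}e_i$ and $\sum_{i<n}e_i^2$ are $O_p(1)$. Using $(n-1)\hat\sigma_n^2=\sum_{i<n}Z_i+z_n$, we obtain

$$(n-1)\hat\sigma_n^2(\hat\rho_n-r)=\sum_{i<n}(W_i+e_i)-rz_n=\sqrt n\,U_n+O_p(1).$$

This proves the first claim, and shows that $\hat\rho_n-r=O_p(n^{-1/2})$.

Now let $\hat W=y-\hat\rho_nz$. As $\bar Y_n=\hat\rho_n\hat\sigma_n^2$,

$$\hat W_i-W_i=e_i-(\hat\rho_n-r)Z_i\quad(i<n),\qquad \hat W_n-W_n=-\hat\rho_nz_n-W_n .$$

Hence $\|\hat W-W\|=O_p(1)$. By (2.1), the symmetry of $L_n$, and (2.2),

$$\hat\sigma_n^4\hat\gamma_n^2-L_n(W,W)=L_n(\hat W-W,\ \hat W+W)=O_p\Big(\frac{2b_n+1}{\sqrt n}\Big)=o_p(1).\qquad∎$$

## S.2 Permutation distribution for deterministic sequences

Condition (3.1) forces $M\ge1$, so Hölder's inequality gives the following bound.

**(H)** If $P$ is a product of at most eight random variables, each distributed as $A_1$, then $\mathbb E|P|\le M$.

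**Proof of Lemma 3.1.** Let $J_1,\dots,J_n$ be independent and uniform on $[n]$. A star will indicate that each $A_i$ has been replaced by $A_i^*=a_{J_i}$.

Let $P$ be a monomial of degree at most eight in the $A_i$. Let $B$ be the event that $J_i=J_k$ for two distinct positions $i,k$ occurring in $P$, so that $\mathbb P(B)\le28/n$. Given $B^c$, the variable $P^*$ has the law of $P$. Given $B$, each $J_i$ is still uniform, by symmetry of the labels. Therefore (H) gives

$$|\mathbb EP^*-\mathbb EP|\le2M\,\mathbb P(B)\le56M/n.\tag{S.1}$$

Take either $V_i=W_i$ for all $i$, or $V_i=W_iW_{i+j}-I\{j=0\}$ for all $i$. Then $\mathbb EV_i^*=0$. For $V_i=W_i^2-1$ this follows from $\mathbb E(A_i^*)^2=1$. In the other cases, the centered factor $A_i^*$ occurs exactly once and is independent of the other factors.

Each $V_iV_k$ is a signed sum of at most four monomials of degree at most eight. If $V_i$ and $V_k$ involve no common position, then $\mathbb EV_i^*V_k^*=0$, and so $|\mathbb EV_iV_k|\le C/n$ by (S.1). There are at most $16n$ other pairs $(i,k)$, and for these $|\mathbb EV_iV_k|\le C$ by (H). Thus

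$$\mathbb E\Big(\sum_{i=1}^mV_i\Big)^2\le Cn\qquad\text{for every }m\le n.$$

The two choices of $V_i$, with $m=n$ and $m=n-j$ respectively, give the two claims. ∎

**Proof of Theorem 3.1.** Write $U=U_n$ and $f(x)=e^{\mathrm itx}$. For $k\ne l$, reverse the entries in positions $k+1,k+2,\dots,l$, counted forward around the circle. This is a fixed rearrangement of positions, so it preserves the law of $(A_1,\dots,A_n)$. It leaves $A_k$ in place, moves $A_l$ to position $k+1$, and adds to $\sqrt n\,U$ the amount

$$D_{kl}=A_kA_l+A_{k+1}A_{l+1}-A_kA_{k+1}-A_lA_{l+1}.$$

Consequently,

$$\mathbb E\big[A_kA_{k+1}f(U)\big]=\mathbb E\big[A_kA_l\,f(U+D_{kl}/\sqrt n)\big].$$

For $k=l$, with $D_{kk}$ given by the same formula, the two sides differ by at most $2$. Summing over all $k,l\in[n]$ and dividing by $n^{3/2}$ gives

$$\mathbb E[Uf(U)]=n^{-3/2}\sum_{k,l}\mathbb E\big[A_kA_l\,f(U+D_{kl}/\sqrt n)\big]+O(n^{-1/2}).\tag{S.2}$$

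Since $\sum_kA_k=0$ and $\sum_kA_k^2=n$, we have the exact identities

$$\sum_{k,l}A_kA_l=0,\qquad \sum_{k,l}A_kA_lD_{kl}=\Big(\sum_kA_k^2\Big)^2+\Big(\sum_kA_kA_{k+1}\Big)^2=n^2+nU^2 .$$

Also, $|f(x+h)-f(x)-hf'(x)|\le t^2h^2/2$, and $\mathbb E\big[|A_kA_l|D_{kl}^2\big]\le16M$ by (H). Expanding $f$ about $U$ in (S.2) therefore yields

$$\mathbb E[Uf(U)]=\mathbb E\big[(1+U^2/n)f'(U)\big]+O\big((1+t^2)\,n^{-1/2}\big).$$

Let $\varphi_n(t)=\mathbb Ee^{\mathrm itU}$. Because $\mathbb EU^2\le C$ by Lemma 3.1,

$$\varphi_n'(t)+t\varphi_n(t)=\mathrm i\,\mathbb E[Uf(U)-f'(U)]\to0$$

uniformly on bounded intervals. The function $e^{t^2/2}\varphi_n(t)$ thus equals $1$ at the origin and has derivative tending to zero uniformly on bounded intervals. Hence $\varphi_n(t)\to e^{-t^2/2}$ for every $t$. ∎

**Proof of Theorem 3.2.** Apply Lemma 2.1 with $\xi_i=A_i$ and $r=0$. Its hypotheses hold by (H) and Lemma 3.1, since $\bar\xi_n=0$ and $\hat\sigma_n^2=1$. With Theorem 3.1, it gives $\sqrt n\,\hat\rho_n\overset d\to N(0,1)$. By (2.3) and Lemma 3.1,

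$$\mathbb E|L_n(W,W)-1|\le C(2b_n+1)/\sqrt n\to0,$$

so $\hat\gamma_n^2\overset p\to1$. By Slutsky's theorem, $\sqrt n\,\hat\rho_n/\hat\gamma_n\overset d\to N(0,1)$. The distribution function of this variable is $\hat R_n$, and the convergence is uniform because $\Phi$ is continuous. ∎

## S.3 Permutation test for $\alpha$-mixing sequences

**Proof of Lemma 4.1.** Let $p=4+2\delta$, so that $W_0\in L^p$ and $1-4/p=\delta/(2+\delta)$. Put $\beta(0)=\beta(1)=1$ and $\beta(k)=\alpha_X(k-1)^{\delta/(2+\delta)}$ for $k\ge2$. This sequence is nonincreasing and summable. We apply Davydov's inequality below, using Hölder's inequality instead when the gap between the indices of $W$ is $0$ or $1$.

The exponents $(p/2,p/2)$ give $|c_j|\le C\beta(j)$ for $j\ge0$. Hence $\mathbb EU_n^2\le\sum_{j\in\mathbb Z}|c_j|<\infty$.

For $j,h\ge0$, let $d_{j,h}=\operatorname{Cov}(W_0W_j,\ W_hW_{h+j})$. If $h\ge j$, the same exponents give $|d_{j,h}|\le C\beta(h-j)$. If $h<j$, we split off the centered factor $W_0$ and use the exponents $(p,p/3)$:

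$$|d_{j,h}|=\big|\operatorname{Cov}(W_0,\ W_hW_jW_{h+j})-c_j^2\big|\le C\beta(h)+C\beta(j)^2\le C\beta(h).$$

It follows that, uniformly in $j$,

$$\operatorname{Var}(\hat c_j)\le\frac2n\sum_{h\ge0}|d_{j,h}|\le\frac Cn .$$

By (2.3) and Minkowski's inequality, the standard deviation of $L_n(W,W)$ is at most $C(2b_n+1)/\sqrt n$, which tends to zero. Its mean is $\sum_{|j|\le b_n}(1-|j|/n)c_j$, which tends to $\sum_jc_j$ by dominated convergence. ∎

**Proof of Theorem 4.1.** By invariance, we may take $\mathbb EX_1=0$ and $\sigma=1$. By the ergodic theorem, almost surely,

$$\hat\sigma_n^2\to1,\qquad \frac1n\sum_{i=1}^nX_i^8\to\mathbb EX_1^8.\tag{S.3}$$

(i) Lemma 4.1, applied to $X_i$ itself, gives $\sqrt n\,\bar X_n=O_p(1)$. Now let $W_i=X_iX_{i+1}-\rho_1X_i^2$. This sequence is centered, satisfies $\alpha_W(k)\le\alpha_X(k-1)$, and has $\sum_jc_j=\gamma_1^2$ by bilinearity of covariance. Ibragimov's theorem and Lemma 4.1 give

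$$U_n\overset d\to N(0,\gamma_1^2),\qquad L_n(W,W)\overset p\to\gamma_1^2 .$$

The claim follows from Lemma 2.1, with $\xi_i=X_i$ and $r=\rho_1$, and Slutsky's theorem.

(ii) Fix a realization satisfying (S.3), and for large $n$ let $a_i=(X_i-\bar X_n)/\hat\sigma_n$. Then

$$\frac1n\sum_{i=1}^na_i^8\le\frac{2^8}{\hat\sigma_n^8}\cdot\frac1n\sum_{i=1}^nX_i^8,$$

which is bounded, so (3.1) holds. By invariance, the $a_i$ and the $X_i$ give the same permutation distribution. Theorem 3.2 completes the proof. ∎

**Proof of Proposition 4.1.** We have $\tilde\gamma_n^2-\hat\gamma_n^2=\hat\rho_n\hat\nu_n/\hat\sigma_n^4$.

For the permuted data in the proof of Theorem 3.2, $\hat\rho_n=O_p(n^{-1/2})$, while $\|y\|$ and $\|z\|$ are $O_p(\sqrt n)$. By (2.2), $\hat\rho_n\hat\nu_n=O_p((2b_n+1)/\sqrt n)=o_p(1)$. So Theorem 3.2, and with it part (ii), holds for $\tilde\gamma_n$.

For the data in their original order, standardized as above, it suffices to show that $\hat\nu_n\overset p\to\nu_1$. Let $u_i=X_iX_{i+1}-\rho_1$ and $v_i=X_i^2-1$. By Lemma 4.1 and the proof of part (i), the quantities

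$$\bar X_n,\qquad \hat\sigma_n^2-1=\bar v_n-\bar X_n^2,\qquad \bar Y_n-\rho_1=\hat\rho_n\hat\sigma_n^2-\rho_1$$

are all $O_p(n^{-1/2})$. Expanding $Y_i$ and $Z_i$ then shows that $\|y-u\|$ and $\|z-v\|$ are $O_p(1)$. By (2.2), $\hat\nu_n=L_n(u,v)+o_p(1)$. Finally, Lemma 4.1 gives

$$4L_n(u,v)=L_n(u+v,u+v)-L_n(u-v,u-v)\overset p\to4\nu_1.\qquad∎$$
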